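\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\bu}{\bar u}
\newcommand{\bv}{\bar v}
\newcommand{\bk}{\bar k}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Ffin}{\mathcal{F}_{\mathrm{fin}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf Separation of variables for the quantum\\[4pt] nonlinear Schr\"odinger model on a circle}
\end{center}
\begin{center}
Claude\\
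Autonomous unpublished manuscript
\end{center}

\vspace{6mm}

\begin{abstract}
We construct the representation of separated variables for the Lieb--Liniger Bose gas on a circle of length $L$, directly in the continuum and for every coupling $c>0$. We prove that the Fock space is unitarily equivalent to the $L^2$ space of an explicit determinantal point process: Dyson's Brownian motion started from the lattice $(2\pi/L)\mathbb{Z}$ and observed at time $c/L$. Its points are the zeros of Sklyanin's $B$-operator. In this representation the transfer matrix is a convergent series of shift operators, and the Bethe vectors are convergent infinite products of Baxter polynomials.
\end{abstract}

\section{Introduction}

The quantum Separation of Variables (SoV) \cite{Skl85,Skl95} replaces the spectral problem of an integrable model by one-dimensional Baxter equations. The new coordinates are the zeros of a commuting family of operators, taken from the monodromy matrix of the Quantum Inverse Scattering Method (QISM). In this paper we carry out this construction for a field theory in finite volume, namely the quantum nonlinear Schr\"odinger model, or Lieb--Liniger gas \cite{LieL63}.

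To obtain a representation of the model one has to find the joint spectral measure of the zeros, known as the Sklyanin measure, and to prove that the change of variables is unitary. For finitely many degrees of freedom this has been done in a number of cases, including the Toda chain \cite{KhaL99,Koz15} and the $SL(2,\mathbb{R})$ spin chain \cite{DerKM03,DerKM21}.

A field theory has infinitely many separated variables. Sklyanin pointed out the resulting difficulty for the nonlinear Schr\"odinger model \cite[section~5]{Skl95}. He developed SoV for this model in infinite volume, where the problem simplifies \cite{Skl89}. The picture expected in finite volume was described by Smirnov for the quantum KdV theory \cite[section~5]{Smi98}. There the $B$-operator and the wave functions are written as infinite products, and the convergence of the interpolation series for the transfer matrix is stated as a conjecture. For the sinh-Gordon model, Lukyanov proposed to obtain expectation values as limits of SoV integrals of growing dimension \cite{Luk01}, and the asymptotics of related integrals was studied in \cite{BorGK16}. For the Bose gas itself, completeness of the Bethe ansatz \cite{Dor93} and a Baxter $Q$-operator \cite{BelD18} are known. To our knowledge, however, a Sklyanin measure and a unitary SoV transform have not been constructed for any interacting continuum field theory in finite volume.

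We solve this problem for the repulsive Bose gas. We use a twisted operator $b(u)$ that is symmetric for real $u$ and at the same time creates the Bethe vectors. This double role of twisted $B$-operators is known for spin chains \cite{GroLMS17,BelS18}. We show that the vacuum averages of products of $b(u)$ are limits of moments of characteristic polynomials of Gaussian matrices with an equally spaced source. The limiting eigenvalue process of these matrices was found by Johansson \cite{Joh04}; see also \cite{KatT10}. Since the operators are unbounded, equality of moments gives only an isometry into an $L^2$ space. The main analytic step is to prove that this isometry is onto and that the moments determine the measure. We derive both facts from an operator version of Green's identity.

Section~\ref{S-Basic} fixes the model and lists the known facts that we need. The operator $b(u)$ is introduced in section~\ref{S-Twist}, and the results are stated in section~\ref{S-Main}. Section~\ref{S-RM} produces a measure with the required moments. Section~\ref{S-Range} shows that $b(w)$ has dense range for $\im w\ge c$. This is used in section~\ref{S-Unit} to prove unitarity and uniqueness. Section~\ref{S-Prod} deals with the infinite products and the transfer matrix. Computations with normal ordered operators and with finite random matrices are placed in appendices~\ref{A-Wick} and~\ref{A-RM}.

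\section{Basic notions of QISM for the Bose gas\label{S-Basic}}

Fix $c>0$ and $L>0$. Let $\cF=\bigoplus_{N\ge0}\cF_N$ be the bosonic Fock space over $L^2[0,L]$, with vacuum $\vac$ and fields $[\psi(s),\psi^\dagger(s')]=\delta(s-s')$. The vectors with finitely many nonzero components form a subspace $\Ffin$. In the sector $\cF_N$ the Hamiltonian is
$-\sum_j\partial_{s_j}^2+2c\sum_{j<l}\delta(s_j-s_l)$, with periodic boundary conditions.

Consider the equation
\begin{equation}\label{Lax}
\partial_sT(s|u)=U(s|u)T(s|u),\qquad T(0|u)=1,\qquad
U(s|u)=\begin{pmatrix}-iu/2&\sqrt c\,\psi^\dagger(s)\\ \sqrt c\,\psi(s)&iu/2\end{pmatrix}.
\end{equation}
The operator matrix $T(s|u)$ is defined by solving \eqref{Lax} as a series in commuting fields and putting each term in normal order \cite{Skl80}. The monodromy matrix and the transfer matrix are
\begin{equation}
T(u)=T(L|u)=\begin{pmatrix}A(u)&B(u)\\ C(u)&D(u)\end{pmatrix},\qquad \cT(u)=A(u)+D(u).
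\end{equation}
The diagonal entries preserve the number of particles, $B$ raises it by one, and $C$ lowers it by one. On each $\cF_N$ the entries of $T(s|u)$ are bounded, entire in $u$, and norm continuous in $s$. Moreover,
\begin{equation}\label{bound}
\bigl\|T_{jl}(s|u)|_{\cF_N}\bigr\|\le \exp\Bigl(\tfrac L2|\im u|+\sqrt{2cL(N+1)}\Bigr).
\end{equation}
On $\Ffin$ we have $A(u)^\dagger=D(u^*)$ and $B(u)^\dagger=C(u^*)$, where $*$ denotes complex conjugation. We also have
\begin{equation}\label{RTT}
R(u,v)\,T_1(u)T_2(v)=T_2(v)T_1(u)\,R(u,v),\qquad R(u,v)=1+g(u,v)\mathbf{P},
\end{equation}
where $\mathbf{P}$ is the permutation of $\mathbb{C}^2\otimes\mathbb{C}^2$ and $g$ is defined below. These properties are checked in appendix~\ref{A-Wick}.

\subsection{Notation}

We put
\begin{equation}
g(u,v)=\frac{-ic}{u-v},\qquad f(u,v)=1+g(u,v),\qquad a(u)=e^{-iLu/2},\qquad d(u)=e^{iLu/2}.
\end{equation}
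A bar denotes a finite collection of complex numbers, $\bu=\{u_1,\dots,u_N\}$, and $\bu_j$ is this collection without $u_j$. If a collection is substituted for a single argument of a function or of a commuting family of operators, the product over its elements is meant. Thus $B(\bu)=\prod_jB(u_j)$ and $f(\bu,\bv)=\prod_{j,l}f(u_j,v_l)$. The Vandermonde determinant is $\Delta(\bu)=\prod_{j<l}(u_l-u_j)$.

\subsection{Bethe vectors}

The vacuum satisfies
\begin{equation}\label{vacuum}
A(u)\vac=a(u)\vac,\qquad D(u)\vac=d(u)\vac,\qquad C(u)\vac=0 .
\end{equation}
For pairwise distinct $v_j$, relations \eqref{RTT} and \eqref{vacuum} alone imply the usual formulas \cite{KorBI93}
\begin{equation}\label{action}
\begin{aligned}
A(u)B(\bv)\vac&=a(u)f(\bv,u)B(\bv)\vac+\sum_jg(u,v_j)a(v_j)f(\bv_j,v_j)B(u)B(\bv_j)\vac,\\
D(u)B(\bv)\vac&=d(u)f(u,\bv)B(\bv)\vac+\sum_jg(v_j,u)d(v_j)f(v_j,\bv_j)B(u)B(\bv_j)\vac .
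\end{aligned}
\end{equation}
We call $\bk=\{k_1,\dots,k_N\}$ a \emph{Bethe set} if its elements are real, distinct, and satisfy
\begin{equation}\label{BE}
e^{iLk_j}=\prod_{l\ne j}\frac{k_j-k_l+ic}{k_j-k_l-ic},\qquad j=1,\dots,N .
\end{equation}
In this case $\cT(u)B(\bk)\vac=\tau(u|\bk)B(\bk)\vac$, where the eigenvalue is given by Baxter's equation
\begin{equation}\label{Baxter}
\tau(u|\bk)\,Q(u)=a(u)Q(u+ic)+d(u)Q(u-ic),\qquad Q(u)=\prod_{j=1}^N(u-k_j).
\end{equation}
The vectors $B(\bk)\vac$ are nonzero multiples of the Lieb--Liniger wave functions \cite{Skl80,KorBI93}. We will use Dorlas' theorem \cite{Dor93}: \emph{for $c>0$, these vectors, with $\bk$ running over the Bethe sets of cardinality $N$, form an orthogonal basis of $\cF_N$.}

\section{Twisted monodromy matrix\label{S-Twist}}

The operator $B(u)$ only creates particles, so it cannot serve as a family of real coordinates. We therefore conjugate $T(u)$ by a constant matrix. We choose a triangular one, since it keeps the vacuum eigenvalues; a twist of this kind was used for $\mathfrak{gl}_3$ in \cite{LiaS18}. Let
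\begin{equation}
G=\begin{pmatrix}1&-i\\0&1\end{pmatrix},\qquad
GT(u)G^{-1}=\begin{pmatrix}\tilde A(u)&b(u)\\ C(u)&\tilde D(u)\end{pmatrix}.
\end{equation}
Then $\tilde A=A-iC$, $\tilde D=D+iC$, and
\begin{equation}\label{b}
b(u)=B(u)+C(u)+i\bigl(A(u)-D(u)\bigr).
\end{equation}
This is Sklyanin's $B$-operator \cite[eq.~(2.26)]{Skl95} for a particular normalization vector.

The matrix $G\otimes G$ commutes with $R(u,v)$. Hence both $GT(u)$ and $GT(u)G^{-1}$ satisfy \eqref{RTT}. On $\Ffin$ we obtain
\begin{equation}\label{bsym}
[b(u),b(v)]=0,\qquad b(u)^\dagger=b(u^*).
\end{equation}
The twisted matrix also satisfies \eqref{vacuum}. Thus \eqref{action} remains true with $\tilde A,\tilde D,b$ in place of $A,D,B$, and $\cT=\tilde A+\tilde D$. Denote by $\cD$ the linear span of all the vectors $b(\bu)\vac$.

The following lemma is the version for our model of a fact established in \cite{GroLMS17,BelS18}.

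\begin{lemma}\label{L-onshell}
If $\bk$ is a Bethe set, then $b(\bk)\vac=B(\bk)\vac$. In particular, $\cD\cap\cF_N$ is dense in $\cF_N$ for every $N$.
\end{lemma}

\begin{proof}
Let $\#\bk=N$. The vector $b(\bk)\vac$ lies in $\cF_0\oplus\dots\oplus\cF_N$, and its last component is $B(\bk)\vac$. By the twisted form of \eqref{action}, it is annihilated by $\cT(u)-\tau(u|\bk)$. So is each of its components. The expansion $\tau(iy|\bk)/a(iy)=1+Nc/y+O(y^{-2})$, $y\to+\infty$, shows that the eigenvalue determines $N$. By Dorlas' theorem, the components with fewer than $N$ particles vanish. The same theorem gives the second claim.
\end{proof}

\begin{lemma}\label{L-mom}
For pairwise distinct $u_j$,
\begin{equation}\label{mom}
\langle0|b(\bu)\vac=\sum i^{\#\bu_{\I}-\#\bu_{\II}}\,a(\bu_{\I})\,d(\bu_{\II})\,f(\bu_{\II},\bu_{\I}),
\end{equation}
where the sum runs over all partitions of $\bu$ into two subsets $\bu_{\I}$ and $\bu_{\II}$.
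\end{lemma}

\begin{proof}
Write $b=i\tilde A+W$ with $W=B-iD$. The pair $(\tilde A,W)$ is the first row of $GT$, so
\begin{equation}\label{exch}
\tilde A(u)W(v)=f(v,u)W(v)\tilde A(u)+g(u,v)W(u)\tilde A(v).
\end{equation}
Expand $b(\bu)$ and move all the $\tilde A$ to the right by \eqref{exch}. Since $\tilde A(u)\vac=a(u)\vac$ and $\langle0|W(u)=-id(u)\langle0|$, we get \eqref{mom} with some rational coefficients in place of $f(\bu_{\II},\bu_{\I})$. These coefficients do not depend on $L$. For generic $\bu$, the products $a(\bu_{\I})d(\bu_{\II})$ are linearly independent functions of $L$. Hence each coefficient may be computed from any ordering of the commuting factors $b(u_j)$.

Fix a partition, put $p=\#\bu_{\I}$ and $q=\#\bu_{\II}$, and start from $b(\bu_{\I})b(\bu_{\II})$. To arrive at $W(\bu_{\II})\tilde A(\bu_{\I})$ we need at least $pq$ transpositions of neighbouring arguments. One application of \eqref{exch} gives at most one transposition. A word with $p$ letters $\tilde A$ and $q$ letters $W$ is reordered in at most $pq$ steps, with equality only for $\tilde A(\bu_{\I})W(\bu_{\II})$. Therefore only this word contributes, and the first term of \eqref{exch} must be taken at every step. The coefficient is $f(\bu_{\II},\bu_{\I})$.
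\end{proof}

\section{Main results\label{S-Main}}

Let $\cE$ be the space of entire functions $\xi(u)$ that are real on the real axis. With the topology of locally uniform convergence it is a Polish space. Put
\begin{equation}
h=\frac{2\pi}{L},\qquad t=\frac cL,\qquad \omega_0=-\frac1L,\qquad \omega_n=nh\quad(n\ne0).
\end{equation}
Let $H_M$ be a random Hermitian matrix of size $2M+1$ with density proportional to $e^{-\tr H_M^2/2}$. Define
\begin{equation}\label{XM}
X_M=\operatorname{diag}(nh)_{|n|\le M}+\sqrt t\,H_M,\qquad
\xi_M(u)=e^{-cL/8}\,\frac{\det(X_M-u)}{\prod_{|n|\le M}\omega_n}.
\end{equation}
The eigenvalues of $X_M$ are the positions at time $t$ of Dyson's Brownian motion started from the points $nh$.

The first proposition identifies the Sklyanin measure.

\begin{prop}\label{P-measure}
There is exactly one Borel probability measure $\mu$ on $\cE$ for which all the products $\xi(\bu)$ are integrable and
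\begin{equation}\label{momprob}
\int_{\cE}\xi(\bu)\,d\mu(\xi)=\langle0|b(\bu)\vac .
\end{equation}
The random functions $\xi_M$ converge in law to $\mu$. Under $\mu$, the zeros of $\xi$ are almost surely real and simple. They form the determinantal point process with the kernel
\begin{equation}\label{kernel}
\cK(x,y)=\sum_{n\in\mathbb{Z}}\frac{e^{-(x-nh)^2/2t}}{\sqrt{2\pi t}}\int_{-L/2}^{L/2}e^{ts^2/2+is(y-nh)}\,\frac{ds}{L}.
\end{equation}
\end{prop}

The process \eqref{kernel} is that of \cite[Theorem~2.5]{Joh04}. Limits of characteristic polynomials as random entire functions have been constructed for other ensembles, see for example \cite{ChhNN17,NajN22}. What is new in proposition~\ref{P-measure} is the relation \eqref{momprob} with the Bose gas and the uniqueness.

The second proposition gives the SoV transform.

\begin{prop}\label{P-unitary}
The map $b(\bu)\vac\mapsto\xi(\bu)$ extends to a unitary operator
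\begin{equation}
J:\ \cF\to L^2(\cE,\mu),
\end{equation}
and $Jb(u)\phi=\xi(u)J\phi$ for $\phi\in\Ffin$. The operators $J^{-1}\xi(u)J$, $u\in\mathbb{R}$, form the only family of strongly commuting self-adjoint extensions of the operators $b(u)|_{\Ffin}$.
\end{prop}

Thus the spectral measure of the vacuum does not depend on a choice of extensions or of a regularization.

The third proposition shows that the zeros are a complete set of coordinates, and it expresses the transfer matrix in these coordinates. We keep the symbols $\tilde A$, $\tilde D$, $\cT$ for the operators transported by $J$. For $F=\xi(\bv)$, the expressions $\tilde A(u)F$ and $\tilde D(u)F$ are given by \eqref{action} with $B$ replaced by $\xi$. They are entire in $u$ for each $\xi$.

\begin{prop}\label{P-sov}
{\rm(i)} For $\mu$-almost every $\xi$, the zeros can be measurably numbered as $\dots<x_{-1}<x_0<x_1<\cdots$ so that $x_n/n\to h$ as $|n|\to\infty$ and, locally uniformly in $u$,
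\begin{equation}\label{product}
\xi(u)=\lim_{M\to\infty}\prod_{|n|\le M}\frac{x_n-u}{\omega_n}.
\end{equation}

{\rm(ii)} Let $F$ be a linear combination of products $\xi(\bv)$, each with pairwise distinct arguments. Let $S_n^\pm F$ be the result of replacing $x_n$ by $x_n\pm ic$ in \eqref{product}. Then, almost surely,
\begin{equation}\label{shifts}
\tilde A(u)F\big|_{u=x_n}=a(x_n)S_n^+F,\qquad \tilde D(u)F\big|_{u=x_n}=d(x_n)S_n^-F,
\end{equation}
and for all $u$
\begin{equation}\label{interp}
\cT(u)F=\bigl(a(u)+d(u)\bigr)F+\sum_{n}\frac{\xi(u)}{(u-x_n)\xi'(x_n)}\Bigl[a(x_n)(S_n^+-1)+d(x_n)(S_n^--1)\Bigr]F .
\end{equation}
The series is the limit of the sums over the zeros in an increasing sequence of intervals exhausting $\mathbb{R}$. The intervals depend on $\xi$, but not on $u$ or $F$.
\end{prop}

Equation \eqref{interp} is the counterpart for the Bose gas of the expansion conjectured for quantum KdV in \cite{Smi98}. Combining these propositions with lemma~\ref{L-onshell} and Dorlas' theorem, we obtain the separation of variables.

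\begin{cor}\label{C-main}
The operators $J^{-1}x_nJ$, $n\in\mathbb{Z}$, are self-adjoint and strongly commuting, and their joint spectrum is simple. For a Bethe set $\bk$ of cardinality $N$ with Baxter polynomial $Q$,
\begin{equation}\label{wave}
J\,B(\bk)\vac=\lim_{M\to\infty}\prod_{|n|\le M}\frac{Q(x_n)}{\omega_n^N}\qquad\text{almost surely.}
\end{equation}
The functions \eqref{wave}, taken over all Bethe sets, form an orthogonal basis of the $L^2$ space of the point process \eqref{kernel}.
\end{cor}

By \eqref{shifts}, the eigenvalue equation for \eqref{wave} at $u=x_n$ is Baxter's equation \eqref{Baxter} in the single variable $x_n$.

\section{Limit of the characteristic polynomials\label{S-RM}}

We call a probability measure on $\cE$ \emph{admissible} if it has the moments \eqref{momprob}. Here we show that admissible measures exist.

\begin{lemma}\label{L-exist}
The laws of $\xi_M$ are tight on $\cE$, and every limit point of them is admissible.
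\end{lemma}

\begin{proof}
Let
\[
p_M(u)=\prod_{|n|\le M}\frac{nh-u}{\omega_n}=Lu\prod_{n=1}^M\Bigl(1-\frac{u^2}{n^2h^2}\Bigr).
\]
Then $|p_M(u)|\le e^{L|u|/2}$, and $p_M(u)\to2\sin(Lu/2)=ia(u)-id(u)$ locally uniformly. Let $\#\bu=N$, and put $z_j=u_j+i\sqrt t\,\gamma_j$ with independent standard real Gaussian variables $\gamma_j$. In appendix~\ref{A-RM} we derive the identity
\begin{equation}\label{duality}
\Delta(\bu)\,\EE\,\xi_M(\bu)=e^{-NcL/8}\,\EE\bigl[\Delta(\bar z)\,p_M(\bar z)\bigr].
\end{equation}
By dominated convergence, the right-hand side has a locally uniform limit, obtained by replacing $p_M$ with $ia-id$.

Expand this limit over the partitions of $\bu$. A factor $a(z_j)=a(u_j)e^{L\sqrt t\gamma_j/2}$ shifts the mean of $\gamma_j$ by $L\sqrt t/2$. It therefore produces the multiplier $e^{cL/8}a(u_j)$ and the shift $u_j\to u_j+ic/2$ inside $\Delta$. A factor $d(z_j)$ produces $e^{cL/8}d(u_j)$ and the opposite shift. The remaining Gaussian average leaves the harmonic polynomial $\Delta$ unchanged. The shifts multiply $\Delta(\bu)$ by $f(\bu_{\II},\bu_{\I})$. By lemma~\ref{L-mom}, the limit equals $\Delta(\bu)\langle0|b(\bu)\vac$. Cauchy's formula on a product of circles of different radii allows us to divide by $\Delta$. Hence
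\begin{equation}\label{momconv}
\EE\,\xi_M(\bu)\to\langle0|b(\bu)\vac\qquad\text{locally uniformly on }\mathbb{C}^N .
\end{equation}

In particular, $\EE|\xi_M(u)|^2=\EE\,\xi_M(u)\xi_M(u^*)$ is bounded on compact sets uniformly in $M$. The mean value inequality gives $\sup_M\EE\max_{|u|\le R}|\xi_M(u)|^2<\infty$ for each $R$. Tightness follows from Montel's theorem. Finally, \eqref{momconv} bounds $\EE|\xi_M(\bu)|^2$. The variables $\xi_M(\bu)$ are therefore uniformly integrable, and \eqref{momconv} passes to every limit point.
\end{proof}

\section{Range of the operator $b(w)$\label{S-Range}}

For $p_1,p_2\in\mathbb{C}$ put $\Phi_j(s)=T_{j1}(s|u)p_1+T_{j2}(s|u)p_2$, and let $y=\im u$. The following Green identity holds for $\phi\in\Ffin$ and is proved in appendix~\ref{A-Wick}:
\begin{multline}\label{Green}
\|\Phi_1(L)\phi\|^2-\|\Phi_2(L)\phi\|^2=\bigl(|p_1|^2-|p_2|^2\bigr)\|\phi\|^2\\
+\int_0^L\Bigl(y\,\|\Phi_1(s)\phi\|^2+(y+c)\,\|\Phi_2(s)\phi\|^2\Bigr)ds .
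\end{multline}
Its classical version shows that the zeros of $b$ are real. The next lemma is the quantum statement that we need.

\begin{lemma}\label{L-range}
If $\im w\ge c$, then $b(w)\cD$ is dense in $\cF$.
\end{lemma}

\begin{proof}
Let $\phi=\sum_N\phi_N\in\cF$ be orthogonal to $b(w)\cD$. The operator $b(w)$ is bounded on each sector, so by lemma~\ref{L-onshell} the vector $\phi$ is orthogonal to $b(w)\Ffin$. Put $u=w^*$ and $\phi_{-1}=0$. Then
\begin{equation}\label{formal}
B(u)\phi_{N-1}+i\bigl(A(u)-D(u)\bigr)\phi_N+C(u)\phi_{N+1}=0,\qquad N\ge0 .
\end{equation}

We cannot substitute $\phi$ into \eqref{Green}, because the individual terms may be infinite. Instead we take $\phi^r=\sum_Nr^N\phi_N$ with $0<r<1$. By \eqref{bound}, the maps $\phi\mapsto T_{jl}(s|u)\phi^r$ are bounded on $\cF$ uniformly in $s$. Hence \eqref{Green} holds for $\phi^r$ by continuity.

Choose $(p_1,p_2)=(i,r)$, so that $\Phi_1(L)=iA+rB$ and $\Phi_2(L)=iC+rD$. Multiplying \eqref{formal} by $r^N$ and summing over $N$, we find
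\[
\bigl(rB+i(A-D)+r^{-1}C\bigr)\phi^r=0,\qquad\text{that is,}\qquad \Phi_1(L)\phi^r=\frac ir\,\Phi_2(L)\phi^r .
\]
Thus the left-hand side of \eqref{Green} for $\phi^r$ is nonnegative. Since $y\le-c$, we conclude that
\[
c\int_0^L\|\Phi_1(s)\phi^r\|^2\,ds\le(1-r^2)\|\phi\|^2 .
\]
The $N$-particle component of $\Phi_1(s)\phi^r$ is $r^N\bigl(iT_{11}(s|u)\phi_N+T_{12}(s|u)\phi_{N-1}\bigr)$. Letting $r\to1$, we see that the expression in parentheses vanishes for almost all $s$. It is continuous in $s$ and equals $i\phi_N$ at $s=0$. Hence $\phi_N=0$ for all $N$.
\end{proof}

\section{Proof of propositions~\ref{P-measure} and~\ref{P-unitary}\label{S-Unit}}

Let $\nu$ be any admissible measure. By \eqref{bsym} and \eqref{momprob}, the rule $b(\bu)\vac\mapsto\xi(\bu)$ preserves scalar products. As $\cD$ is dense, it defines an isometry $J_\nu:\cF\to L^2(\cE,\nu)$. We show that $J_\nu$ is onto and that $\nu$ is unique. For this we pass from the unbounded functions $\xi(w)$ to their phases.

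\subsection{The phases}

Fix a countable dense subset $\Omega$ of the half-plane $\im w>c$, and let $w\in\Omega$. By lemma~\ref{L-range}, the function $1=J_\nu\vac$ is an $L^2$ limit of multiples of $\xi(w)$. Hence $\xi(w)\ne0$ almost surely, and we can define the unimodular function
\[
\chi_w=\xi(w^*)/\xi(w).
\]

By \eqref{bsym}, $\|b(w)\phi\|=\|b(w^*)\phi\|$ for $\phi\in\cD$. By lemma~\ref{L-range}, the rule $b(w)\phi\mapsto b(w^*)\phi$ extends to an isometry $V_w$ defined on the whole of $\cF$. It does not depend on $\nu$, and $J_\nu V_w=\chi_wJ_\nu$. So the closed subspace $J_\nu\cF$ is invariant under multiplication by $\chi_w$. This subspace is also invariant under complex conjugation, since $\xi(u)^*=\xi(u^*)$. It is therefore invariant under $\chi_w^{-1}=\chi_w^*$, and $V_w$ is unitary. For $w_j\in\Omega$ and $m_j\in\mathbb{Z}$ we obtain
\begin{equation}\label{trig}
\prod_j\chi_{w_j}^{m_j}\in J_\nu\cF,\qquad \int\prod_j\chi_{w_j}^{m_j}\,d\nu=\langle0|\prod_jV_{w_j}^{m_j}\vac .
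\end{equation}

\subsection{Reconstruction of $\xi$ from the phases}

From \eqref{Lax} we have $B(u)\vac=\sqrt c\int_0^Le^{iu(s-L/2)}\psi^\dagger(s)\,ds\,\vac$. For $y>0$ this gives
\[
\int\bigl|e^{-Ly/2}\xi(iy)-i\bigr|^2d\nu=e^{-Ly}\Bigl(d(iy)^2+\|B(iy)\vac\|^2\Bigr)\le e^{-2Ly}+\frac c{2y}.
\]
The right-hand side is summable over $y=m^2$, $m\in\mathbb{N}$. Hence, almost surely,
\begin{equation}\label{normal}
\lim_{m\to\infty}e^{-Lm^2/2}\,\xi(im^2)=i .
\end{equation}

Let $\cE_0$ be the Borel set of all $\xi\in\cE$ that satisfy \eqref{normal} and have no zeros in $\Omega$. It has full measure for every admissible $\nu$. The map $\chi=(\chi_w)_{w\in\Omega}$ from $\cE_0$ to the compact torus $\mathbb{T}^\Omega$ is injective. Indeed, if two functions have the same phases, their ratio is a meromorphic function that is real on $\Omega$. By the open mapping theorem it is constant, and by \eqref{normal} it equals $1$. By the Lusin--Souslin theorem, an injective Borel map between standard Borel spaces is a Borel isomorphism onto its image. Thus $\chi$ generates the Borel $\sigma$-algebra of $\cE_0$.

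Trigonometric polynomials are uniformly dense in the continuous functions on $\mathbb{T}^\Omega$. The first relation in \eqref{trig} now shows that $J_\nu$ is onto. The second shows that the law of $\chi$, and hence $\nu$ itself, is the same for all admissible measures.

\subsection{End of the proofs}

Together with lemma~\ref{L-exist}, this proves that $\mu$ exists and is unique, and that $\xi_M\to\mu$ in law. Almost surely $\xi\not\equiv0$. By Hurwitz's theorem, the zeros of $\xi_M$, counted with multiplicity, converge in law to those of $\xi$. The zeros of $\xi_M$ are real, and by appendix~\ref{A-RM} they converge to the determinantal process \eqref{kernel}, which has no multiple points. This proves proposition~\ref{P-measure}.

We have also shown that $J=J_\mu$ is unitary. The relation $Jb(u)=\xi(u)J$ extends from $\cD$ to $\Ffin$ by lemma~\ref{L-onshell}, because $b(u)$ is bounded on each sector and multiplication operators are closed.

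It remains to consider an arbitrary strongly commuting family of self-adjoint extensions of $b(u)$, $u\in\mathbb{R}$. The vacuum is cyclic for it by lemma~\ref{L-onshell}. By the spectral theorem we may identify $\cF$ with the $L^2$ space of a probability measure, so that $\vac=1$ and the extensions act as multiplications by real functions $\eta_u$.

The vector $b(u)\vac$ is entire in $u$. Its Taylor coefficients $\eta^{(m)}$ satisfy $\sum_m\|\eta^{(m)}\|R^m<\infty$ for all $R$. The Taylor series therefore converges almost surely and defines a random element $\eta$ of $\cE$, with $\eta(u)=\eta_u$ almost surely for each real $u$. In the same way $b(\bu)\vac$ defines a random entire function of $\bu$. It agrees with the product $\eta(\bu)$ at all rational points, and hence everywhere. So the law of $\eta$ is admissible and equals $\mu$. The isometry $F\mapsto F(\eta)$ coincides with $J^{-1}$ on $J\cD$, hence on all of $L^2(\cE,\mu)$. It takes multiplication by $\xi(u)$ to multiplication by $\eta_u$. This proves proposition~\ref{P-unitary}.

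\section{Proof of proposition~\ref{P-sov}\label{S-Prod}}

Define $(\theta\xi)(u)=-\xi(u+h)$. Both $a$ and $d$ change sign under $u\to u+h$, so $\theta$ preserves the moments \eqref{mom}. By uniqueness, $\theta$ preserves $\mu$.

\subsection{Numbering of the zeros}

Let $\#I$ be the number of zeros in an interval $I$. From \eqref{kernel} we get $\int_0^h\cK(x,x)\,dx=1$. Thus $Z=\#(0,h]-1$ has mean zero, and
\begin{equation}\label{cocycle}
\sum_{m=0}^{n-1}Z\circ\theta^m=\#(0,nh]-n .
\end{equation}

These sums are bounded in $L^2$. This is the saturation of the number variance studied in \cite{Joh04}; here is a short proof of the bound. Choose a smooth function $0\le\varphi\le1$ that equals $1$ on $[0,nh]$, vanishes outside $[-h,nh+h]$, and satisfies $|\varphi'|\le2/h$. The Gaussian Poincar\'e inequality gives
\[
\operatorname{Var}\tr\varphi(X_M)\le t\,\EE\tr\varphi'(X_M)^2 .
\]
Both sides converge as $M\to\infty$ by appendix~\ref{A-RM}. Hence the sum of $\varphi$ over the zeros of $\xi$ has variance at most $8t/h^2$. This sum differs from $\#(0,nh]$ by at most $\#(-h,0]+\#(nh,nh+h]$, whose $L^2$ norm is bounded independently of $n$.

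We now use the coboundary argument for processes with bounded number variance, cf.~\cite{AizGL01}. Let $-Y$ be a weak limit point of the Ces\`aro means of the sums \eqref{cocycle}. Then $Y\in L^2$ and $Z=Y\circ\theta-Y$. Since $Z$ is integer valued, we may replace $Y$ by its integer part.

Let $\mathsf{n}(x)$ be the right-continuous step function that jumps by $1$ at each zero and satisfies $\mathsf{n}(0)=Y$. Then $\mathsf{n}(nh)=n+Y\circ\theta^n=n+o(n)$ almost surely. Put $x_n=\inf\{x:\mathsf{n}(x)\ge n\}$. The step function of $\theta\xi$ is $\mathsf{n}(x+h)-1$. Therefore
\begin{equation}\label{delta}
x_n\circ\theta=x_{n+1}-h,\qquad \delta_n:=x_n-nh=\delta_0\circ\theta^n .
\end{equation}
For $n\ge1$, the inequality $x_0>nh$ means $Y\circ\theta^n<-n$, and $x_0\le-nh$ means $Y\circ\theta^{-n}\ge n$. Thus $\mu(|\delta_0|>nh)\le\mu(|Y|\ge n)$, and $\delta_0\in L^2$.

It follows that, almost surely,
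\begin{equation}\label{series}
\sum_{n\ne0}\frac{|\delta_n|+\delta_n^2}{n^2}<\infty,\qquad\text{and}\qquad \sum_{n\ge1}\frac{\delta_n-\delta_{-n}}n\quad\text{converges.}
\end{equation}
The first sum has finite expectation. The second statement is Cotlar's theorem \cite{Cot55}: for an invertible measure preserving map $\theta$ and an integrable function $\delta$, the series $\sum_{n\ge1}(\delta\circ\theta^n-\delta\circ\theta^{-n})/n$ converges almost everywhere.

\subsection{The infinite product}

Almost surely no $x_n$ equals $0$. By \eqref{series}, $x_n/n\to h$, the products $\prod_{|n|\le M}x_n/\omega_n$ have a nonzero limit, and the sums $\sum_{|n|\le M}1/x_n$ converge. Hence the right-hand side of \eqref{product} converges locally uniformly. Its limit $P(u)$ is the canonical product of genus one over the $x_n$, multiplied by the exponential of a linear function.

For nonreal $u$ we have
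\[
\frac{P(u)}{2\sin(Lu/2)}=\lim_{M\to\infty}\prod_{|n|\le M}\Bigl(1+\frac{\delta_n}{nh-u}\Bigr).
\]
Let $y=\im u\to\pm\infty$ with $\re u$ bounded. By \eqref{series}, $\sum_n(|\delta_n|+\delta_n^2)/(n^2h^2+y^2)\to0$. So the logarithm of the modulus of the last product equals
\[
\sum_{n\ge1}\frac{\delta_n-\delta_{-n}}{nh}\cdot\frac{n^2h^2}{n^2h^2+y^2}+o(1).
\]
The second factor is monotone in $n$ and lies in $[0,1]$. By Abel's test the series converges uniformly in $y$, and each term tends to zero. We have proved that
\begin{equation}\label{asym}
e^{-L|\im u|/2}\,|P(u)|\to1,\qquad |\im u|\to\infty,
\end{equation}
uniformly for bounded $\re u$.

By \eqref{bound}, $\int|\xi(u)|^2d\mu=\|b(u)\vac\|^2\le\mathrm{const}\cdot e^{L|u|}$. Hence $|\xi(u)|^2e^{-(L+1)|u|}$ is almost surely integrable over $\mathbb{C}$, and the mean value inequality shows that $\xi$ is of exponential type. Hadamard's theorem gives $\xi(u)=\pm e^{\alpha+\beta u}P(u)$, with real random variables $\alpha$ and $\beta$. Comparing \eqref{normal} with \eqref{asym}, we find $\alpha=0$ almost surely.

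The renumbering $x_n\to x_{n+1}$ multiplies $P(u)$ by
\begin{equation}\label{sign}
\lim_{M\to\infty}\frac{x_{M+1}-u}{x_{-M}-u}=-1 .
\end{equation}
By \eqref{delta}, the product attached to $\theta\xi$ is then $-P(u+h)$. Therefore $\alpha\circ\theta=\alpha+\beta h$, and $\beta=0$ almost surely. Thus $\xi=\pm P$. On the set where the sign is minus, we shift the numbering by one and use \eqref{sign}. This proves part~(i).

\subsection{The transfer matrix}

By linearity we may take $F=\xi(\bv)$. Formula \eqref{product} gives $S_n^+F=f(\bv,x_n)F$ and $S_n^-F=f(x_n,\bv)F$. Both sums in \eqref{action} are now proportional to $\xi(u)$ and vanish at $u=x_n$. This proves \eqref{shifts}.

Let $\Lambda(\xi)=\inf_{y\in\mathbb{R}}e^{-L|y|/2}|\xi(iy)|$. It is positive almost surely, by \eqref{asym} and because $\xi$ has no zeros on the imaginary axis. Apply the Poincar\'e recurrence theorem to $\theta^{\pm1}$ and the sets $\{\Lambda\ge1/m\}$. For almost every $\xi$ we obtain $\varepsilon>0$ and monotone sequences of integers $n_j^\pm\to\pm\infty$ such that $\Lambda(\theta^{n_j^\pm}\xi)\ge\varepsilon$. On the lines $\re z=n_j^\pm h$, both $|a(z)/\xi(z)|$ and $|d(z)/\xi(z)|$ are then at most $1/\varepsilon$.

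Consider the entire function $\Gamma(z)=\bigl(\cT(z)-a(z)-d(z)\bigr)F$. By \eqref{action},
\[
\frac{\Gamma(z)}{\xi(z)}=\frac{a(z)}{\xi(z)}\bigl(f(\bv,z)-1\bigr)F+\frac{d(z)}{\xi(z)}\bigl(f(z,\bv)-1\bigr)F+\sum_l\frac{C_l}{z-v_l},
\]
where the $C_l$ do not depend on $z$. On the chosen lines this is $O(1/|z|)$, uniformly for large $j$.

Integrate $\Gamma(z)/\bigl((z-u)\xi(z)\bigr)$ around the rectangle $n_j^-h\le\re z\le n_j^+h$, $|\im z|\le R$. As $R\to\infty$, the horizontal sides contribute nothing by \eqref{asym}. The vertical sides contribute $O(1/|n_j^\pm|)$. The residue theorem gives
\[
\frac{\Gamma(u)}{\xi(u)}=\lim_{j\to\infty}\ \sum_{n_j^-h<x_n<n_j^+h}\frac{\Gamma(x_n)}{(u-x_n)\xi'(x_n)}
\]
whenever $\xi(u)\ne0$. Inserting the values $\Gamma(x_n)$ from \eqref{shifts}, we obtain \eqref{interp}. At the zeros of $\xi$, equation \eqref{interp} follows directly from \eqref{shifts}. This proves proposition~\ref{P-sov}.

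\section*{Conclusion}

We have constructed the SoV representation of the periodic Bose gas for all $c>0$ and $L>0$. It covers the whole Fock space, with one measure for all particle numbers. The proof of lemma~\ref{L-exist} also shows that the approximation \eqref{XM} plays no special role. Any sequence of random elements of $\cE$ with the property \eqref{momconv} converges in law to $\mu$.

The result also has a meaning in probability. Corollary~\ref{C-main} provides an explicit orthogonal basis of multiplicative functionals for Johansson's point process. The basis is labelled by the solutions of \eqref{BE}. By unitarity, the squared norms of its elements are given by the Gaudin--Korepin determinant formula \cite{Kor82}.

Some questions remain. We have proved that the commuting family $b(u)$ has a unique joint self-adjoint extension, but we have not decided whether a single $b(u)$ is essentially self-adjoint on $\Ffin$. The condition $c>0$ is used in \eqref{bsym}, so the attractive gas is not covered. Neither are the quantum KdV and sinh-Gordon models of \cite{Smi98,Luk01}, since our computation of the moments needs a vector with the properties \eqref{vacuum}.

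\appendix

\section{Normal ordered products\label{A-Wick}}

Iterate \eqref{Lax} around the diagonal part of $U$. Each entry of $T(s|u)$ becomes a sum of normal ordered monomials, at most one for each degree $m$. In such a monomial the fields $\psi^\dagger$ and $\psi$ alternate at points $s>s_1>\dots>s_m>0$. Its kernel is entire in $u$ and has modulus at most $c^{m/2}e^{L|\im u|/2}$. If there are $p$ creation and $q$ annihilation operators, then $p-q=0,1,-1$ for the diagonal, upper, and lower entries respectively. The monomial vanishes on $\cF_N$ when $q>N$, so only finitely many terms act on a given sector.

The norm of the monomial on $\cF_N$ is at most $(N+1)^{m/2}$ times the $L^2$ norm of its kernel, symmetrized separately in the creation and the annihilation variables. The $p!\,q!$ permuted kernels have disjoint supports. Hence the square of this $L^2$ norm is at most
\[
e^{L|\im u|}\,\frac{(cL)^m}{m!\,p!\,q!}\le e^{L|\im u|}\,\frac{(2cL)^m}{(m!)^2}.
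\]
Summation over $m$ gives \eqref{bound}. Analyticity in $u$ and continuity in $s$ follow from the same properties of the kernels in $L^2$. Taking the adjoint of each entry of $U(s|u)$, and then exchanging the indices $1$ and $2$, gives $U(s|u^*)$. This proves the formulas for the adjoints, for every $s$.

Next we recall the computation of products from \cite{Skl80}. Apply Wick's theorem to $T_1(s|u)T_2(s|v)$. A contraction identifies a point at which the first factor contains $\psi$ with a point at which the second contains $\psi^\dagger$. Merge the two ordered sets of integration points into one. We find that the normal symbol of the product is the ordered exponential of
\begin{equation}\label{gen}
\mathcal{U}=U(s|u)\otimes1+1\otimes U(s|v)+c\,E_{21}\otimes E_{12},
\end{equation}
where $E_{jl}$ are the matrix units. For $T_2(s|v)T_1(s|u)$ one gets the matrix $\mathcal{U}'$ in which the last term is $c\,E_{12}\otimes E_{21}$. A direct multiplication gives $R(u,v)\,\mathcal{U}=\mathcal{U}'R(u,v)$, and \eqref{RTT} follows.

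To prove \eqref{Green}, put $p=(p_1,p_2)^{\mathsf T}$ and $p'=(p_2^*,p_1^*)^{\mathsf T}$. Then $T(s|u^*)p'=(\Phi_2^\dagger,\Phi_1^\dagger)^{\mathsf T}$. Let $e^{jl}$ be the coordinate covectors on $\mathbb{C}^2\otimes\mathbb{C}^2$. Applied to $T_1(s|u^*)T_2(s|u)(p'\otimes p)$, the covectors $e^{21}$ and $e^{12}$ give $\Phi_1^\dagger\Phi_1$ and $\Phi_2^\dagger\Phi_2$ respectively. Their difference annihilates $X\otimes1+1\otimes X$ for every traceless matrix $X$. So the fields drop out when we apply it to \eqref{gen} with the spectral parameters $(u^*,u)$, and
\[
(e^{21}-e^{12})\,\mathcal{U}=y\,e^{21}+(y+c)\,e^{12},\qquad y=\im u .
\]
Integrating the equation for the normal symbol over $s$, we get the operator identity
\[
\bigl[\Phi_1^\dagger\Phi_1-\Phi_2^\dagger\Phi_2\bigr]_{s=0}^{s=L}=\int_0^L\bigl(y\,\Phi_1^\dagger\Phi_1+(y+c)\,\Phi_2^\dagger\Phi_2\bigr)\,ds
\]
on $\Ffin$. Its expectation in $\phi$ is \eqref{Green}.

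\section{Gaussian matrices with a source\label{A-RM}}

The formulas of this appendix are known, see \cite{BreH16,Joh04,KatT10}. We derive them in our normalization. Let $\rho(x)=e^{-x^2/2t}/\sqrt{2\pi t}$ and $\bar e=\{nh\}_{|n|\le M}$. By the Harish-Chandra--Itzykson--Zuber formula, the unordered eigenvalues $\bar\lambda$ of $X_M$ have the density
\begin{equation}\label{density}
\frac1{(2M+1)!}\,\frac{\Delta(\bar\lambda)}{\Delta(\bar e)}\,\det\bigl[\rho(\lambda_j-nh)\bigr].
\end{equation}

\subsection{Characteristic polynomials}

Expanding the determinant in \eqref{density}, we see that a symmetric polynomial $F$ has the mean
\[
\EE F=\frac1{\Delta(\bar e)}\;e^{\frac t2\nabla_\lambda^2}\bigl[\Delta(\bar\lambda)F\bigr]\Big|_{\bar\lambda=\bar e}\,.
\]
Take $F=\prod_{j,l}(\lambda_j-u_l)$. Up to sign, $\Delta(\bar\lambda)\Delta(\bu)F$ is the Vandermonde determinant of all the variables, so it is annihilated by $\nabla_\lambda^2+\nabla_u^2$. On this polynomial we may therefore replace $e^{\frac t2\nabla_\lambda^2}$ by $e^{-\frac t2\nabla_u^2}$. The latter operator is the average over the shifts $u_l\to u_l+i\sqrt t\,\gamma_l$. This gives \eqref{duality}.

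\subsection{Correlation kernel}

Let $\ell_n(z)=p_M(z)/\bigl((z-nh)p_M'(nh)\bigr)$ be the Lagrange polynomials for the nodes $\bar e$. Put $q_n(x)=\EE\,\ell_n(x+i\sqrt t\,\gamma)$, with $\gamma$ a standard Gaussian variable. Then $\int\rho(x-mh)q_n(x)\,dx=\ell_n(mh)$, which is $1$ for $m=n$ and $0$ otherwise. Also $\det[q_n(\lambda_j)]=\Delta(\bar\lambda)/\Delta(\bar e)$. Thus \eqref{density} is a biorthogonal ensemble with the kernel
\[
\cK_M(x,y)=\sum_{|n|\le M}\rho(x-nh)\,q_n(y).
\]

We have $p_M'(nh)=(-1)^nL\,(M+n)!\,(M-n)!/(M!)^2$, and the modulus of this number is at least $L$. The bound $|p_M(z)|\le e^{L|z|/2}$ and the maximum principle then give $|\ell_n(z)|\le\mathrm{const}\cdot e^{L|z|/2}$, uniformly in $n$ and $M$. For fixed $n$,
\[
\lim_{M\to\infty}\ell_n(z)=\frac{\sin\bigl(L(z-nh)/2\bigr)}{L(z-nh)/2}=\int_{-L/2}^{L/2}e^{is(z-nh)}\,\frac{ds}L .
\]
By dominated convergence, $\cK_M\to\cK$ uniformly on compact sets.

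Hence all the correlation functions converge locally uniformly. By Hadamard's inequality, on a compact set the $m$-point function is at most $m^{m/2}\,\mathrm{const}^m$, uniformly in $M$. It follows that the eigenvalue processes converge in law to the determinantal process \eqref{kernel}. The moments of linear statistics with bounded, compactly supported test functions converge as well.

\end{document}
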